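\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The sharp time of uniform observability for dissipative time-discrete approximations of conservative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We discretize a linear conservative system in time by a stable one-step scheme, which may dissipate energy. We prove a representation formula that builds a damped solution of the continuous equation from finitely many steps of the scheme. It shows that observability in time $T_0$ implies final-state observability of the filtered discrete solutions, uniformly in the time-step, in any time $T>\T\,T_0$. The factor $\T$ is given explicitly by a Green potential, and it is optimal for every scheme and every filter. For energy-preserving schemes it is the factor found by Ervedoza and Zuazua. For the implicit Euler scheme, which they left open, it equals $1+\delta/\pi$, where $\delta$ is the filtering parameter. We also prove uniform observability on arbitrary time meshes for the Gauss methods and for the implicit Euler scheme.
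\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $\A$ be a skew-adjoint operator on a complex Hilbert space $\X$, and write $\A=iL$ with $L$ self-adjoint. The resolvent need not be compact. We study time-discretizations of
\begin{equation}\label{cont}
 y'=\A y,\qquad y(0)=y^0 .
\end{equation}
For $\Lambda>0$, the filtered space $\Cf(\Lambda)$ is the spectral subspace of $L$ associated with $[-\Lambda,\Lambda]$.

A one-step scheme with time-step $\tau>0$ is described by its amplification factor $r$:
\begin{equation}\label{disc}
 y^{k+1}_\tau=r(\tau L)\,y^k_\tau,\quad k\ge0,\qquad y^0_\tau=y^0\in\Cf(\delta/\tau).
\end{equation}
Here $r$ is a complex-valued $C^\infty$ function on $(-R,R)$, with $0<R\le\infty$, and $\delta\in(0,R)$ is the filtering parameter. We assume that
\begin{equation}\label{hyp}
 r(0)=1,\quad r'(0)=i;\qquad |r|\le1;\qquad r \hbox{ is injective and } r'\neq0 .
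\end{equation}
These conditions express consistency, stability and the absence of aliasing. The schemes treated by Ervedoza and Zuazua \cite{EZ} have the form $r=e^{if}$ with $f$ real, $|f|<\pi$ and $f'>0$. They satisfy \eqref{hyp}, with $|r|\equiv1$.

To state the results, we need the Green function of the unit disc,
\begin{equation}\label{green}
 g(z,w)=\log\left|\frac{1-\bar wz}{z-w}\right|=\frac12\log\left(1+\frac{(1-|z|^2)(1-|w|^2)}{|z-w|^2}\right).
\end{equation}
For $|z|\le1$ and $|\zeta|=1$, set
$$
 G_\delta(z)=\frac1{2\pi}\int_{-\delta}^{\delta}g(z,r(\beta))\,d\beta,\qquad
 K_\delta(\zeta)=\frac1{2\pi}\int_{-\delta}^{\delta}\frac{1-|r(\beta)|^2}{|\zeta-r(\beta)|^2}\,d\beta .
$$
We then define
\begin{equation}\label{Theta}
 \T(\delta)=\max_{|\alpha|\le\delta}\Theta_\delta(\alpha),\qquad
 \Theta_\delta(\alpha)=
 \begin{cases}
 \dfrac{G_\delta(r(\alpha))}{\log(1/|r(\alpha)|)}&\hbox{if }|r(\alpha)|<1,\\[3mm]
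 \dfrac1{|r'(\alpha)|}+K_\delta(r(\alpha))&\hbox{if }|r(\alpha)|=1,
 \end{cases}
\end{equation}
with $\Theta_\delta(\alpha)=0$ if $r(\alpha)=0$. Lemma \ref{Lem-cont} shows that $\Theta_\delta$ is continuous, so $\T(\delta)$ is finite. It also shows that $\T(\delta)\to1$ as $\delta\to0$.

\subsection{A representation formula}

Given $T>0$, we write $N=\lfloor T/\tau\rfloor$. Our first result is the following.

\begin{theorem}\label{Thm-Rep}
Assume \eqref{hyp}. Let $\delta\in(0,R)$, $T_0>0$, $I=(-T_0/2,T_0/2)$ and $T>\T(\delta)T_0$. For all small $\tau>0$, there are a continuous function $\psi_\tau$ on $[-\delta,\delta]$ and a scalar kernel $\rho_\tau(t,k)$, defined for $t\in I$ and $k\tau\in(0,T)$, with the following properties.
\begin{enumerate}
\item[(i)] For $|\alpha|\le\delta$, we have $c\,|r(\alpha)|^N\le|\psi_\tau(\alpha)|\le C$.
\item[(ii)] For all vectors $w_k$ in a Hilbert space,
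$$
 \int_I\Big\|\tau\sum_{k\tau\in(0,T)}\rho_\tau(t,k)w_k\Big\|^2dt\le C\tau\sum_{k\tau\in(0,T)}\norm{w_k}^2 .
$$
\item[(iii)] If $y_\tau$ solves \eqref{disc} and $x=\psi_\tau(\tau L)y^0$, then for all $q\in\N$ and $t\in I$,
\begin{equation}\label{rep}
 \Big\|\tau\sum_{k\tau\in(0,T)}\rho_\tau(t,k)\,y^k_\tau-e^{t\A}x\Big\|_\X\le C'_q\,\tau^q\norm{x}_\X .
\end{equation}
\end{enumerate}
The positive constants $c,C,C'_q$ and the range of $\tau$ depend only on $r,\delta,T_0,T$ (and on $q$ for $C'_q$).
\end{theorem}

The error in \eqref{rep} is small relative to $x$. This is essential, because $x$ can be exponentially smaller than $y^0$.

Here is an informal explanation of \eqref{Theta}. The sum in \eqref{rep} is $P_t(r(\tau L))y^0$ for a polynomial $P_t$ of degree at most $N$. Property (ii) asks that $P_t$ be bounded on the unit circle, in an averaged sense. Property (iii) asks that it reproduce the oscillations $e^{i\alpha t/\tau}$, $t\in I$, along the curve $z=r(\alpha)$. This requires as many degrees of freedom as prescribing zeros on the curve with density $T_0/(2\pi\tau)$ in $\alpha$. A bounded holomorphic function with these zeros has size at most $e^{-T_0G_\delta/\tau}$. This size dominates $|r|^{T/\tau}$ when $T\ge T_0\Theta_\delta$.

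\subsection{Application to observability}

Let $\U$ be a Hilbert space and $\B:\mathcal D(\A^p)\to\U$ a linear operator. We assume that, for all $y^0\in\mathcal D(\A^p)$,
\begin{align}
 \norm{\B y^0}_\U^2&\le C_p^2\left(\norm{\A^py^0}_\X^2+\norm{y^0}_\X^2\right),\label{Bp}\\
 \norm{y^0}_\X^2&\le C_0\int_0^{T_0}\norm{\B e^{t\A}y^0}_\U^2dt .\label{obs}
\end{align}
As in \cite{EZ}, no admissibility of $\B$ is required. The discrete estimate adapted to dissipative schemes is the final-state inequality
\begin{equation}\label{dobs}
 \norm{y^N_\tau}_\X^2\le C\,\tau\sum_{k\tau\in(0,T)}\norm{\B y^k_\tau}_\U^2,\qquad N=\lfloor T/\tau\rfloor .
\end{equation}
When $|r|\equiv1$, its left-hand side is $\norm{y^0}_\X^2$.

\begin{theorem}\label{Thm-Main}
Assume \eqref{hyp}, \eqref{Bp} and \eqref{obs}, and let $\delta\in(0,R)$. For every
\begin{equation}\label{time}
 T>\T(\delta)\,T_0,
\end{equation}
there are $C>0$ and $\tau_0>0$, depending only on $r,\delta,T,T_0,C_0,p,C_p$, such that \eqref{dobs} holds for all $\tau\in(0,\tau_0)$ and all solutions of \eqref{disc}.
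\end{theorem}

The factor $\T(\delta)$ cannot be lowered for any scheme or any filter. To see this, we use the transport equation on a circle:
\begin{equation}\label{transport}
 \X=L^2(\R/T_0\Z,\,dx/T_0),\qquad \A=\partial_x,\qquad \B y=y(0).
\end{equation}
It satisfies \eqref{Bp} with $p=1$ and \eqref{obs} with $C_0=1/T_0$.

\begin{theorem}\label{Thm-Sharp}
Assume \eqref{hyp}, and let $\delta\in(0,R)$ and $0<T<\T(\delta)T_0$. Let $C_\tau\in[0,\infty]$ be the best constant in \eqref{dobs} for the system \eqref{transport}. Then there is $c>0$ such that $C_\tau\ge e^{c/\tau}$ for all small $\tau$.
\end{theorem}

If $r=e^{if}$ with $f$ real, then $\T(\delta)=1/\inf_{|\alpha|\le\delta}f'(\alpha)$, and Theorem \ref{Thm-Main} reduces to the main observability theorem of \cite{EZ}. For the implicit Euler scheme, we show in Proposition \ref{Prop-Euler} that the threshold is
$$
 \Big(1+\frac\delta\pi\Big)T_0 .
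$$
This settles the first open problem of \cite[Section 6]{EZ} in the filtered classes; without a filter the estimate is false. Theorem \ref{Thm-Mesh} gives a partial answer to the second one, on variable time-steps.

\subsection{Related results}

Uniform observability of abstract energy-preserving schemes was proved by Ervedoza, Zheng and Zuazua \cite{EZZ}, by resolvent estimates and for a non-optimal time. The optimal time was obtained in \cite{EZ}. From that article we take the transmutation strategy, the absorption of errors of size $O(\tau^q)$, and the test case \eqref{transport}. Its kernel is obtained by Fourier inversion on the unit circle, which requires $|r|\equiv1$. Discrete Ingham inequalities for real frequencies are due to Negreanu and Zuazua \cite{NZ}.

Dissipative schemes appear in \cite{EZ09}, where the energy lost through numerical viscosity is added to the observation, and in \cite{EV}, where the continuous equation is itself parabolic. We know of no earlier proof of \eqref{dobs}, in any time, for a dissipative discretization of a general observable conservative system.

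The closest analogue in continuous time is the vanishing viscosity problem of Coron and Guerrero \cite{CG} for a one-dimensional transport equation. Koike and Laheurte \cite{KL} recently found its exact uniform control times, using Blaschke products and model spaces. In the case of positive speed, the time is twice the transport time. Theorem \ref{Thm-Sharp} exhibits a delay of the same nature, and its proof also uses Blaschke products.

Our kernel is built from a product over the frequencies and a multiplier, as in the moment method \cite{FR,Glass}. The multiplier comes from balayage and from the discretization of measures by barycentres, two classical tools of weighted polynomial approximation \cite{ST,Totik}.

\subsection{Outline}

Section \ref{Sec-Ex} presents examples and computes $\T(\delta)$ for the implicit Euler scheme. Theorems \ref{Thm-Rep} and \ref{Thm-Main} are proved in Section \ref{Sec-Proof}, and Theorem \ref{Thm-Sharp} in Section \ref{Sec-Opt}. Section \ref{Sec-Further} treats fully discrete schemes, Ingham inequalities and variable time-steps. Section \ref{Sec-Open} lists what remains open.

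\section{Some admissible time-discretization schemes}\label{Sec-Ex}

\subsection{The $\theta$-schemes}

For $\theta\in[1/2,1]$, the scheme $y^{k+1}_\tau-y^k_\tau=\tau\A(\theta y^{k+1}_\tau+(1-\theta)y^k_\tau)$ has
$$
 r(\alpha)=\frac{1+i(1-\theta)\alpha}{1-i\theta\alpha},\qquad R=\infty .
$$
We compute
$$
 1-|r(\alpha)|^2=\frac{(2\theta-1)\alpha^2}{1+\theta^2\alpha^2},\qquad
 r(\alpha)-r(\beta)=\frac{i(\alpha-\beta)}{(1-i\theta\alpha)(1-i\theta\beta)} .
$$
Hence \eqref{hyp} holds, and
\begin{equation}\label{theta}
 g(r(\alpha),r(\beta))=\frac12\log\Big(1+\frac{(2\theta-1)^2\alpha^2\beta^2}{(\alpha-\beta)^2}\Big),\qquad
 \Theta_\delta(0)=1+\frac{(2\theta-1)\delta}{\pi}.
\end{equation}
For the midpoint scheme, $\theta=1/2$, we have $|r|\equiv1$ and $\T(\delta)=1+\delta^2/4$.

\subsection{The implicit Euler scheme}

\begin{proposition}\label{Prop-Euler}
For $r(\alpha)=(1-i\alpha)^{-1}$ and every $\delta>0$, we have $\T(\delta)=1+\delta/\pi$.
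\end{proposition}

\begin{proof}
By \eqref{theta}, $\Theta_\delta(0)=1+\delta/\pi$. Let $0<|\alpha|\le\delta$ and $a=\alpha/(1+i\alpha)$. Since $(\alpha-\beta)^2+\alpha^2\beta^2=(1+\alpha^2)|\beta-a|^2$,
$$
 2G_\delta(r(\alpha))=\frac\delta\pi\log(1+\alpha^2)+\frac1\pi\int_0^\delta\log\left|\frac{\beta^2-a^2}{\beta^2-\alpha^2}\right|d\beta .
$$
The integrand is nonnegative for $\beta>\delta$, because $|a|\le|\alpha|\le\delta$. So we may extend the integral to $(0,\infty)$ to get an upper bound. Using $\int_0^\infty\log|1-b^2/\beta^2|\,d\beta=\pi|\mathrm{Im}\,b|$, we find that the last term is at most
$$
 |\mathrm{Im}\,a|=\frac{\alpha^2}{1+\alpha^2}\le\log(1+\alpha^2).
$$
As $2\log(1/|r(\alpha)|)=\log(1+\alpha^2)$, this gives $\Theta_\delta(\alpha)\le1+\delta/\pi$.
\end{proof}

In the example \eqref{transport}, the space $\Cf(\delta/\tau)$ has dimension about $\delta T_0/(\pi\tau)$. The implicit Euler scheme therefore needs $T_0/\tau$ steps, plus one step for each retained mode.

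\subsection{The classical Runge--Kutta method}

For the explicit method of order four,
$$
 r(\alpha)=1-\frac{\alpha^2}2+\frac{\alpha^4}{24}+i\Big(\alpha-\frac{\alpha^3}6\Big),\qquad
 |r(\alpha)|^2=1-\frac{\alpha^6}{72}+\frac{\alpha^8}{576}.
$$
For $|\alpha|<\sqrt6$, the real part of $r$ is strictly decreasing in $|\alpha|$, the imaginary part has the sign of $\alpha$, and $r'\ne0$. Thus \eqref{hyp} holds with $R=\sqrt6$.

\section{Construction of the kernel $\rho_\tau$ and applications}\label{Sec-Proof}

We write $a\asymp b$ when $cb\le a\le Cb$ with positive constants that do not depend on $\tau$ or on the running variables. We denote by $m$ the normalized arc-length measure on the unit circle.

By \eqref{hyp}, the quotient $(r(\alpha)-r(\beta))/(\alpha-\beta)$ is smooth and does not vanish on $(-R,R)^2$. Given $z\in\mathbb C$, let $\beta_z$ minimize $|z-r(\cdot)|$ on $[-\delta,\delta]$, and let $d(z)$ be the minimum. The triangle inequality gives
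\begin{equation}\label{dist}
 |z-r(\beta)|\asymp d(z)+|\beta-\beta_z|,\qquad |\beta|\le\delta,
\end{equation}
uniformly for $\delta$ in compact subsets of $[0,R)$. The logarithms below are therefore uniformly integrable. It follows that $G_\delta(z)$ and
$$
 U_\delta(z)=\frac1{2\pi}\int_{-\delta}^\delta\log|z-r(\beta)|\,d\beta
$$
are continuous in $(z,\delta)$. The function $G_\delta$ is nonnegative and vanishes on the unit circle. We extend it by $0$ outside the disc.

\subsection{Properties of the factor $\T(\delta)$}

For $\kappa\ge1$, let $\Theta_{\delta,\kappa}$ be defined by \eqref{Theta} with $r/\kappa$ in place of $r$ throughout.

\begin{lemma}\label{Lem-cont}
Let $0\le\delta<R$, and let $(\alpha_n,\delta_n,\kappa_n)\to(\alpha,\delta,1)$ with $|\alpha_n|\le\delta_n$ and $\kappa_n\ge1$. Then
$$
 \limsup_{n\to\infty}\Theta_{\delta_n,\kappa_n}(\alpha_n)\le\Theta_\delta(\alpha).
$$
The sequence converges to $\Theta_\delta(\alpha)$ if $|\alpha|<\delta$, and also if $(\delta_n,\kappa_n)=(\delta,1)$ for all $n$. Consequently $\Theta_\delta$ is continuous on $[-\delta,\delta]$, and $\T$ is finite, nondecreasing and right-continuous on $[0,R)$, with $\T(0)=1$.
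\end{lemma}

\begin{proof}
If $|r(\alpha)|<1$, convergence follows from the uniform integrability given by \eqref{dist}. Assume now that $|r(\alpha)|=1$. Set $D_n=1-|r|^2/\kappa_n^2$ and $d_n=D_n(\alpha_n)$, so that $d_n\to0$. The functions $D_n$ are nonnegative and locally bounded in $C^2(-R,R)$. Hence $|D_n'|\le C\sqrt{D_n}$ on compact sets, and
\begin{equation}\label{glaeser}
 \big|\sqrt{D_n(\beta)}-\sqrt{d_n}\big|\le C|\beta-\alpha_n| .
\end{equation}
We treat separately the indices with $d_n=0$ and those with $d_n>0$.

If $d_n=0$, then $\kappa_n=1$ and the second formula in \eqref{Theta} applies. By \eqref{glaeser}, the integrand of $K_{\delta_n}(r(\alpha_n))$ is uniformly bounded. We conclude by dominated convergence.

If $d_n>0$, then \eqref{green} gives
$$
 \Theta_{\delta_n,\kappa_n}(\alpha_n)=\frac{1+o(1)}{2\pi d_n}\int_{-\delta_n}^{\delta_n}\log\Big(1+\frac{\kappa_n^2\,d_nD_n(\beta)}{|r(\alpha_n)-r(\beta)|^2}\Big)d\beta .
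$$
Fix a large $M$ and split the integral into three regions.
\begin{itemize}
\item On $|\beta-\alpha_n|\le Md_n$, put $\beta=\alpha_n+d_nx$. By \eqref{glaeser}, $D_n(\beta)/d_n\to1$ uniformly. The upper limit of this contribution is at most
$$
 \frac1{2\pi}\int_{-M}^M\log\Big(1+\frac1{|r'(\alpha)|^2x^2}\Big)dx,
$$
and this is its limit if the whole region lies in $[-\delta_n,\delta_n]$ for large $n$. The last integral tends to $1/|r'(\alpha)|$ as $M\to\infty$.
\item On $Md_n<|\beta-\alpha_n|\le1/M$, use $\log(1+u)\le u$ and $D_n(\beta)\le 2d_n+C|\beta-\alpha_n|^2$. The contribution is $O(1/M)$.
\item On $|\beta-\alpha_n|>1/M$, the contribution tends to the corresponding part of $K_\delta(r(\alpha))$.
\end{itemize}
Letting $n\to\infty$ and then $M\to\infty$ proves the upper bound. It proves convergence whenever $d_n=o(\delta_n-|\alpha_n|)$. This condition is clear if $|\alpha|<\delta$. If $|\alpha|=\delta$ and $(\delta_n,\kappa_n)=(\delta,1)$, it holds because \eqref{glaeser} gives $d_n\le C|\alpha_n-\alpha|^2$.

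Finally, $\Theta_\delta(\alpha)$ is nondecreasing in $\delta$ since the integrands are nonnegative. Right-continuity of $\T$ follows by applying the upper bound to a convergent subsequence of maximizers.
\end{proof}

The next lemma extends the bound $\Theta_\delta\le\T(\delta)$ from the curve to the whole disc and to its boundary.

\begin{lemma}\label{Lem-bal}
Let $\delta\in(0,R)$. Then
\begin{equation}\label{dom}
 G_\delta(z)\le\T(\delta)\log(1/|z|),\qquad |z|\le1 .
\end{equation}
Moreover, there is a function $h$ on the unit circle with $0\le h\le\T(\delta)$ and $\int h\,dm=\delta/\pi$, such that
\begin{equation}\label{bal}
 \int\log|z-\zeta|\,h(\zeta)\,dm(\zeta)=U_\delta(z)+G_\delta(z),\qquad z\in\mathbb C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma=r([-\delta,\delta])$. The function $G_\delta(z)+\T(\delta)\log|z|$ is upper semicontinuous on the closed disc and subharmonic in the open disc minus $\Gamma$. It is nonpositive on $\Gamma$ and on the circle. The maximum principle gives \eqref{dom}.

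For $|\zeta|=1$, set $h(\zeta)=\Theta_\delta(\alpha)$ if $\zeta=r(\alpha)\in\Gamma$, and $h(\zeta)=K_\delta(\zeta)$ otherwise. In the second case, \eqref{green} and \eqref{dom} give
$$
 K_\delta(\zeta)=\lim_{s\uparrow1}\frac{G_\delta(s\zeta)}{\log(1/s)}\le\T(\delta).
$$
So $0\le h\le\T(\delta)$.

For $|w|<1$, let $\sigma_w=(1-|w|^2)|\zeta-w|^{-2}\,dm(\zeta)$. For $|w|=1$, let $\sigma_w$ be the Dirac mass at $w$. Then
$$
 h\,dm=\frac1{2\pi}\int_{-\delta}^\delta\sigma_{r(\beta)}\,d\beta .
$$
Indeed, the $\beta$ with $|r(\beta)|<1$ contribute $K_\delta\,dm$. By a change of variables, the others contribute the density $1/|r'|$ on the part of $\Gamma$ that lies on the circle. This gives the mass of $h$. It also gives \eqref{bal}, since $\int\log|z-\zeta|\,d\sigma_w(\zeta)$ equals $\log|1-\bar wz|$ for $|z|\le1$ and $\log|z-w|$ for $|z|\ge1$.
\end{proof}

\subsection{A generating polynomial}

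Let $T>\T(\delta)T_0$. By Lemma \ref{Lem-cont}, we can fix $T_1>T_0$, $\delta_1\in(\delta,R)$ and $T_2$ such that
$$
 T_1\T(\delta_1)<T_2<T .
$$
Set
$$
 n=\lceil T_2/\tau\rceil,\qquad \eta=2\pi\tau/T_1,\qquad \alpha_j=j\eta,\qquad z_j=r(\alpha_j)\quad(|j|\le J),
$$
where $J$ is the largest integer such that $\delta_\tau:=(J+\frac12)\eta\le\delta_1$. We take $\tau$ small enough that $\delta_\tau>\delta$, $e^\tau\le2$ and $n+1\le N$.

\begin{proposition}\label{Prop-W}
There is a polynomial $W$ of degree $n$, vanishing at all the $z_j$, such that $|W(z)|\le C$ for $|z|\le e^\tau$, and
\begin{equation}\label{Wcurve}
 c\,|r(\alpha)|^n\,|\sin(\pi\alpha/\eta)|\le|W(r(\alpha))|\le C|\sin(\pi\alpha/\eta)|,\qquad|\alpha|\le\delta .
\end{equation}
\end{proposition}

\begin{proof}
In this proof, $U,G,h,\beta_z,d(z)$ refer to the parameter $\delta_\tau$.

We use the following quadrature estimate twice. Let $\gamma$ be one of the curves $\beta\mapsto r(\beta)$ and $\theta\mapsto e^{i\theta}$. Let $\lambda$ be a probability measure on an interval $S$ of length $O(\tau)$, with barycentre $x_S$. For $|z|\le2$, Taylor's formula at $x_S$ gives
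\begin{equation}\label{quad}
 \Big|\log|z-\gamma(x_S)|-\int_S\log|z-\gamma|\,d\lambda\Big|\le\frac{C\tau^2}{\mathrm{dist}(z,\gamma(S))^2},
\end{equation}
because the first-order term has mean zero.

\smallskip
\emph{Step 1: the zeros on the curve.} Let $\omega(z)=\prod_{|j|\le J}(z-z_j)$. The cells $S_j=[\alpha_j-\eta/2,\alpha_j+\eta/2]$ tile $[-\delta_\tau,\delta_\tau]$, and
$$
 \frac{T_1}\tau U(z)=\sum_{|j|\le J}\frac1\eta\int_{S_j}\log|z-r(\beta)|\,d\beta .
$$
Let $|z|\le2$, and choose $j_0$ with $\beta_z\in S_{j_0}$. For $|j-j_0|\ge2$, by \eqref{dist} and \eqref{quad}, the $j$-th term differs from $\log|z-z_j|$ by $O(|j-j_0|^{-2})$. These errors have a bounded sum.

For $|j-j_0|\le1$, the $j$-th term is $\log(d(z)+\tau)+O(1)$ by \eqref{dist}. The same is true of $\log|z-z_j|$ when $j=j_0\pm1$. Therefore
\begin{equation}\label{omega}
 |\omega(z)|\asymp\varepsilon(z)\,e^{T_1U(z)/\tau},\qquad
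 \varepsilon(z)=\frac{d(z)+|\beta_z-\alpha_{j_0}|}{d(z)+\tau}.
\end{equation}
Note that $\varepsilon(z)\le C$, and that $\varepsilon(r(\alpha))\asymp|\sin(\pi\alpha/\eta)|$ for $|\alpha|\le\delta$.

\smallskip
\emph{Step 2: the multiplier.} Consider the measure $d\nu=(n-T_1h/\tau)\,dm$ on the unit circle. By Lemma \ref{Lem-bal} and the monotonicity of $\T$, its density lies between $(T_2-T_1\T(\delta_1))/\tau>0$ and $n$. Its mass is
$$
 n-\frac{T_1\delta_\tau}{\pi\tau}=n-(2J+1),
$$
which is an integer. By \eqref{bal}, its potential is
\begin{equation}\label{V}
 V(z):=\int\log|z-\zeta|\,d\nu(\zeta)=n\log^+|z|-\frac{T_1}\tau\big(U(z)+G(z)\big).
\end{equation}
View $\nu$ as a measure in the angle $\theta\in[0,2\pi)$, and cut this interval into $n-2J-1$ intervals of unit mass. Their lengths are $\asymp\tau$. Let $\theta_l$ be their barycentres, and set
$$
 Q(z)=\prod_l\big(e^{-2\tau}z-e^{i\theta_l}\big).
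$$
For $|w|\le e^{-\tau}$, we have $|w-e^{i\theta}|\ge c\,(\tau+\mathrm{dist}(\theta-\arg w,2\pi\Z))$. The errors \eqref{quad} again have a bounded sum, so that
$$
 \log|Q(z)|=V(e^{-2\tau}z)+O(1),\qquad|z|\le e^\tau .
$$
For $w=e^uz$ off the unit circle,
$$
 \Big|\frac d{du}V(e^uz)\Big|=\frac12\Big|\int\Big(1+\frac{|w|^2-1}{|w-\zeta|^2}\Big)d\nu(\zeta)\Big|\le n .
$$
Since $V$ is continuous, it follows that $|V(e^{-2\tau}z)-V(z)|\le2n\tau=O(1)$. Hence $|Q(z)|\asymp e^{V(z)}$ for $|z|\le e^\tau$.

\smallskip
\emph{Step 3: conclusion.} The polynomial $W=\omega Q$ has degree $n$. By \eqref{omega} and \eqref{V},
$$
 |W(z)|\asymp\varepsilon(z)\exp\Big(n\log^+|z|-\frac{T_1}\tau G(z)\Big),\qquad|z|\le e^\tau .
$$
The upper bounds follow from $G\ge0$ and $n\tau\le T$. The lower bound follows from \eqref{dom}, which gives $T_1G(z)/\tau\le n\log(1/|z|)$ for $|z|\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-Rep}}

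Fix $\chi\in C_c^\infty(-\delta_1,\delta_1)$ with $\chi=1$ on $[-\delta,\delta]$. For small $\tau$, its support lies in $(-\delta_\tau,\delta_\tau)$. Set
$$
 b_j=\frac2{T_1}(-1)^j\chi(\alpha_j)r'(\alpha_j),\qquad
 \psi_\tau(\alpha)=\frac{r(\alpha)W(r(\alpha))}{\sin(\pi\alpha/\eta)},
$$
where $\psi_\tau$ is extended by continuity at the $\alpha_j$. We define the kernel by
\begin{equation}\label{kernel}
 \sum_{k=1}^n\rho_\tau(t,k)\,z^k=zW(z)\sum_{|j|\le J}\frac{b_j\,e^{2\pi ijt/T_1}}{z-z_j},
\end{equation}
and $\rho_\tau(t,k)=0$ for $k>n$. The right-hand side is a polynomial because $W(z_j)=0$, and we have $n\tau<T$.

\smallskip
\emph{Proof of (i).} This follows from \eqref{Wcurve}, since $n+1\le N$ and $|r|\le1$.

\smallskip
\emph{Proof of (ii).} By expansion in an orthonormal basis, it suffices to treat scalar $w_k$. By duality, we must show that
$$
 \tau\sum_k|v_k|^2\le C\norm{u}^2_{L^2(I)},\qquad\hbox{where } v_k=\int_I\rho_\tau(t,k)u(t)\,dt .
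$$
Let $c_j=b_j\int_Iu(t)e^{2\pi ijt/T_1}dt$. Since $|I|<T_1$, Bessel's inequality gives $\sum|c_j|^2\le C\norm u_{L^2(I)}^2$. By \eqref{kernel}, $\sum v_kz^k=zW(z)\sum c_j/(z-z_j)$. We apply Parseval's identity on the circle $|z|=e^\tau$, where $W$ is bounded. With $a_j=e^{-\tau}z_j$, this gives
\begin{equation}\label{pars}
 \sum_k|v_k|^2\le C\int\Big|\sum_j\frac{\bar c_j}{1-\bar a_j\zeta}\Big|^2dm(\zeta).
\end{equation}

We recall Carleson's embedding theorem \cite[Chapter II]{Garnett}. If a positive measure $\lambda$ on the open unit disc gives mass at most $M\ell$ to each disc of radius $\ell$ centred on the circle, then $\int|F|^2d\lambda\le CM\norm F_{H^2}^2$ for all $F$ in the Hardy space $H^2$, with $C$ absolute.

Such a disc contains no $a_j$ if $\ell\le1-e^{-\tau}$. Otherwise it contains at most $C\ell/\tau$ of them, because $|z_j-z_l|\asymp\tau|j-l|$. Hence $\tau\sum_j|F(a_j)|^2\le C\norm F^2_{H^2}$. The functions $(1-\bar a_j\zeta)^{-1}$ are the reproducing kernels of $H^2$. By duality, the integral in \eqref{pars} is at most $C\tau^{-1}\sum|c_j|^2$, which proves (ii).

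\smallskip
\emph{Proof of (iii).} We use the classical aliasing bound for the cardinal series \cite{Brown}. For $F\in C_c^\infty(\R)$, with $\widehat F(\xi)=\int F(\beta)e^{-i\xi\beta}d\beta$,
\begin{equation}\label{alias}
 \Big|F(\alpha)-\sum_{j\in\Z}F(j\eta)\frac{\sin(\pi(\alpha-j\eta)/\eta)}{\pi(\alpha-j\eta)/\eta}\Big|\le\frac1\pi\int_{|\xi|\ge\pi/\eta}|\widehat F(\xi)|\,d\xi .
\end{equation}
Indeed, by Poisson summation the series equals $\frac1{2\pi}\int\widehat F(\xi)e^{i\alpha[\xi]}d\xi$, where $[\xi]\in[-\pi/\eta,\pi/\eta)$ is congruent to $\xi$ modulo $2\pi/\eta$.

For $|\alpha|\le\delta$ and $t\in I$, we apply \eqref{alias} to $F(\beta)=\varphi_\alpha(\beta)e^{i\beta t/\tau}$, where
$$
 \varphi_\alpha(\beta)=\chi(\beta)\,r'(\beta)\,\frac{\alpha-\beta}{r(\alpha)-r(\beta)} .
$$
The functions $\varphi_\alpha$ form a bounded family in $C_c^\infty(\R)$, and $\varphi_\alpha(\alpha)=1$. Since $\pi/\eta=T_1/(2\tau)$, the right-hand side of \eqref{alias} is at most
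$$
 \frac1\pi\int_{|\xi|\ge(T_1-T_0)/(2\tau)}|\widehat{\varphi_\alpha}(\xi)|\,d\xi\le C'_q\tau^q .
$$
Thus \eqref{alias} reads
$$
 \Big|e^{i\alpha t/\tau}-\tau\sin(\pi\alpha/\eta)\sum_{|j|\le J}\frac{b_je^{2\pi ijt/T_1}}{r(\alpha)-z_j}\Big|\le C'_q\tau^q .
$$
Multiplying by $|\psi_\tau(\alpha)|$ and using \eqref{kernel}, we get
$$
 \Big|\tau\sum_k\rho_\tau(t,k)\,r(\alpha)^k-e^{i\alpha t/\tau}\psi_\tau(\alpha)\Big|\le C'_q\tau^q|\psi_\tau(\alpha)|,\qquad|\alpha|\le\delta .
$$
The spectral theorem, applied with $\alpha=\tau L$, gives \eqref{rep}. \qed

\subsection{Proof of Theorem \ref{Thm-Main}}

We isolate the absorption argument of \cite{EZ}, which we use again in Section \ref{Sec-Further}.

\begin{lemma}\label{Lem-abs}
Assume \eqref{Bp} and \eqref{obs}, and let $I$ be an interval of length $T_0$. Let $x\in\Cf(\delta/\tau)$, and let $Z:I\to\Cf(\delta/\tau)$ be continuous, with $\norm{Z(t)-e^{t\A}x}_\X\le M\tau^{p+1}\norm x_\X$. If $\tau$ is small enough, in terms of $M,\delta,T_0,C_0,p,C_p$, then
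$$
 \norm x_\X^2\le4C_0\int_I\norm{\B Z(t)}_\U^2dt .
$$
\end{lemma}

\begin{proof}
Since $e^{t\A}$ is unitary, \eqref{obs} holds on $I$. By \eqref{Bp}, $\B$ has norm at most $C\tau^{-p}$ on $\Cf(\delta/\tau)$. Hence
$$
 \norm x_\X^2\le2C_0\int_I\norm{\B Z(t)}_\U^2dt+C\tau^2\norm x_\X^2,
$$
and the last term is absorbed for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-Main}]
Let $x=\psi_\tau(\tau L)y^0$ and $Z(t)=\tau\sum_k\rho_\tau(t,k)y^k_\tau$. By Theorem \ref{Thm-Rep}(iii) with $q=p+1$, Lemma \ref{Lem-abs} applies. Together with (ii) for $w_k=\B y^k_\tau$, it gives
$$
 \norm x_\X^2\le C\tau\sum_{k\tau\in(0,T)}\norm{\B y^k_\tau}_\U^2 .
$$
By (i), $\norm{y^N_\tau}_\X=\norm{r(\tau L)^Ny^0}_\X\le c^{-1}\norm x_\X$. This proves \eqref{dobs}.
\end{proof}

\section{Optimality of the time estimate}\label{Sec-Opt}

\begin{proof}[Proof of Theorem \ref{Thm-Sharp}]
By Lemma \ref{Lem-cont}, we can choose first $\alpha\in(-\delta,\delta)$ and then $\kappa>1$ such that
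$$
 T_0\,\Theta_{\delta,\kappa}(\alpha)>T .
$$
In particular $r(\alpha)\ne0$. Let now $\alpha_j=2\pi j\tau/T_0$ and $z_j=r(\alpha_j)$, for the integers $j$ with $|\alpha_j|\le\delta$. The $z_j$ are distinct. Choose $l=l(\tau)$ such that $\alpha_l\to\alpha$ as $\tau\to0$.

We may assume that $C_\tau<\infty$. For $y^0=\sum_ja_je^{2\pi ijx/T_0}$, estimate \eqref{dobs} implies
$$
 |a_lz_l^N|^2\le C_\tau\,\tau\sum_{k\tau\in(0,T)}\Big|\sum_ja_jz_j^k\Big|^2 .
$$
By duality, there is a polynomial $P(z)=\sum_{k\tau\in(0,T)}v_kz^k$ such that
$$
 \sum_k|v_k|^2\le C_\tau\tau,\qquad P(z_l)=z_l^N,\qquad P(z_j)=0\quad(j\ne l).
$$
By the Cauchy--Schwarz inequality, $|P|\le(TC_\tau)^{1/2}\kappa^N$ on the circle $|z|=\kappa$. Divide $P$ by the Blaschke product of the disc $|z|<\kappa$ with zeros $z_j$, $j\ne l$. The maximum principle gives
$$
 |z_l|^N\le(TC_\tau)^{1/2}\kappa^N\exp\Big(-\sum_{j\ne l}g(z_l/\kappa,z_j/\kappa)\Big).
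$$
For each $M>0$, the function $\min(g,M)$ is continuous and nonnegative. Passing to the limit in its Riemann sums, and then letting $M\to\infty$, we get
$$
 \liminf_{\tau\to0}\ \tau\sum_{j\ne l}g(z_l/\kappa,z_j/\kappa)\ge\frac{T_0}{2\pi}\int_{-\delta}^\delta g\big(r(\alpha)/\kappa,r(\beta)/\kappa\big)\,d\beta .
$$
The right-hand side equals $T_0\Theta_{\delta,\kappa}(\alpha)\log(\kappa/|r(\alpha)|)$. Therefore
$$
 \liminf_{\tau\to0}\frac\tau2\log C_\tau\ge\big(T_0\Theta_{\delta,\kappa}(\alpha)-T\big)\log\frac\kappa{|r(\alpha)|}>0 . \qedhere
$$
\end{proof}

\begin{remark}
The example \eqref{transport} also explains the form of Theorem \ref{Thm-Main}. Without a filter, \eqref{dobs} fails for the implicit Euler scheme for every $T$ and $\tau$, since finitely many scalar observations cannot determine infinitely many modes. Moreover, $y^N_\tau$ cannot be replaced by $y^0$ if $|r(\alpha)|<1$ for some $|\alpha|<\delta$. Indeed, for a single normalized mode with $\alpha_j\to\alpha$, we have $\tau\sum_k\norm{\B y_\tau^k}_\U^2=O(\tau)$.
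\end{remark}

\section{Further comments}\label{Sec-Further}

\subsection{Fully discrete approximation schemes}

The constants in Theorem \ref{Thm-Main} depend on $(\A,\B)$ only through $p,C_p,C_0,T_0$. The theorem thus applies uniformly to any family of space semi-discretizations $(\A_h,\B_h)$ for which these four quantities are fixed. Under the CFL condition $\tau\norm{\A_h}\le\delta$, every initial datum lies in $\Cf(\delta/\tau)$, and no further filtering is needed.

\subsection{Discrete Ingham inequalities}

Let $(\mu_j)$ be real numbers with $\mu_{j+1}-\mu_j\ge\gamma>0$. On $\ell^2$, with canonical basis $(\Phi_j)$, set $\A\Phi_j=i\mu_j\Phi_j$ and $\B\Phi_j=1$. Then \eqref{Bp} holds with $p=1$, and Ingham's theorem \cite{Ingham} gives \eqref{obs} for all $T_0>2\pi/\gamma$. Theorem \ref{Thm-Main} yields, for $T>2\pi\T(\delta)/\gamma$ and small $\tau$,
$$
 \sum_{|\tau\mu_j|\le\delta}|a_j|^2|r(\tau\mu_j)|^{2N}\le C\tau\sum_{k\tau\in(0,T)}\Big|\sum_{|\tau\mu_j|\le\delta}a_j\,r(\tau\mu_j)^k\Big|^2 .
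$$
By Theorem \ref{Thm-Sharp}, the bound on $T$ cannot be lowered.

\subsection{Variable time-steps}

We call \emph{mesh} any finite sequence $\tau_1,\dots,\tau_N\in(0,\tau]$ with sum $T$. No relation between the steps is assumed. In this subsection $N$ is the number of steps, and
$$
 y^k=r(\tau_kL)y^{k-1},\quad1\le k\le N,\qquad y^0\in\Cf(\delta/\tau).
$$

We recall some facts on the Gauss methods \cite{HLW}, which include the midpoint scheme. Their coefficients satisfy $b_l>0$ and $b_la_{lj}+b_ja_{jl}=b_lb_j$. The stage values are $Y^k_l=S_l(\tau_kL)y^{k-1}$, where the $S_l$ are the smooth functions on $\R$ defined by $S_l=1+i\alpha\sum_ja_{lj}S_j$. The amplification factor is $r=1+i\alpha\sum_lb_lS_l$. These relations imply
\begin{equation}\label{gauss}
 r(\alpha)\overline{r(\beta)}-1=i(\alpha-\beta)\sum_lb_lS_l(\alpha)\overline{S_l(\beta)} .
\end{equation}
In particular $r=e^{if}$, with $f$ real and smooth on $\R$ and $f(0)=0$.

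\begin{theorem}\label{Thm-Mesh}
Assume \eqref{Bp} and \eqref{obs}, and fix $\delta>0$ and $T>0$. The following hold for all $\tau$ smaller than a constant that does not depend on the mesh.
\begin{enumerate}
\item[(a)] Fix a Gauss method and $T_1>T_0$. If $\sum_k\tau_kf'(\tau_k\mu)\ge T_1$ for all $|\mu|\le\delta/\tau$, then
$$
 \norm{y^0}_\X^2\le4C_0\sum_{k=1}^N\tau_k\sum_lb_l\norm{\B Y^k_l}_\U^2 .
$$
\item[(b)] For the implicit Euler scheme, if $T>(1+4\delta)T_0$, then
$$
 \norm{y^N}_\X^2\le4C_0\sum_{k=1}^N\tau_k\norm{\B y^k}_\U^2 .
$$
\end{enumerate}
\end{theorem}

For the midpoint scheme, $Y^k_1=(y^{k-1}+y^k)/2$, and (a) applies to every mesh as soon as $T>(1+\delta^2/4)T_0$. By Theorem \ref{Thm-Sharp}, this time is optimal already for uniform meshes.

\begin{proof}[Proof of (a)]
Set $\phi(\mu)=\sum_kf(\tau_k\mu)$ and $e_{k,l}(\mu)=S_l(\tau_k\mu)\prod_{j<k}r(\tau_j\mu)$, so that $Y^k_l=e_{k,l}(L)y^0$. By \eqref{gauss}, the following sum telescopes:
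$$
 \sum_{k,l}\tau_kb_l\,e_{k,l}(\mu)\overline{e_{k,l}(\nu)}=\frac{e^{i(\phi(\mu)-\phi(\nu))}-1}{i(\mu-\nu)} .
$$
This is the Christoffel--Darboux identity for the model space of the Blaschke product $e^{i\phi}$. Divided by $2\pi$, it is the kernel of the operator
$$
 \Pi=\frac1{2i}\big(e^{i\phi}\mathcal He^{-i\phi}-\mathcal H\big),
$$
where $\mathcal H$ is the Hilbert transform, with multiplier $-i\,\mathrm{sgn}\,\xi$. Hence $\norm\Pi\le1$ on $L^2(\R)$.

Let $\Phi(\alpha)=\tau\phi(\alpha/\tau)$. Since $\tau_k\le\tau$ and $\sum\tau_k=T$, each derivative of $\Phi$ is locally bounded, uniformly in the mesh. So there is $\delta_1>\delta$, independent of the mesh, such that $\Phi'\ge(T_0+T_1)/2$ on $[-\delta_1,\delta_1]$. Fix $\chi\in C_c^\infty(-\delta_1,\delta_1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\delta,\delta]$. For $t\in I=(-T_0/2,T_0/2)$, set
$$
 F^\pm_t(\nu)=\chi(\tau\nu)\,e^{i\nu t\pm i\phi(\nu)/2},\qquad
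 \rho_{k,l}(t)=\frac1{2\pi}\int_\R F^+_t(\nu)\,\overline{e_{k,l}(\nu)}\,d\nu .
$$
In the variable $\alpha=\tau\nu$, the integral defining $\widehat{F^\pm_t}(\xi)$ has phase $(\alpha(t-\xi)\pm\Phi(\alpha)/2)/\tau$. For $\pm\xi\le0$, the derivative of this phase has modulus at least $(|\xi|+(T_1-T_0)/4)/\tau$. Repeated integration by parts gives $|\widehat{F^\pm_t}(\xi)|\le C'_q\tau^q(1+|\xi|)^{-2}$ for these $\xi$ and every $q$. Therefore $\mathcal HF^\pm_t=\mp iF^\pm_t+O(\tau^q)$ uniformly, and
$$
 \sum_{k,l}\tau_kb_l\,\rho_{k,l}(t)\,e_{k,l}=\Pi F^+_t=\frac1{2i}\big(e^{i\phi}\mathcal HF^-_t-\mathcal HF^+_t\big)=F^+_t+O(\tau^q).
$$
Thus Lemma \ref{Lem-abs} applies to $x=e^{i\phi(L)/2}y^0$ and $Z(t)=\sum\tau_kb_l\rho_{k,l}(t)Y^k_l$.

It remains to bound the kernel. For $u\in L^2(I)$ and $F=\int_Iu(t)F^+_t\,dt$, Plancherel's theorem gives
$$
 \sum_{k,l}\tau_kb_l\Big|\int_I\rho_{k,l}\,u\,dt\Big|^2=\frac1{2\pi}\langle\Pi F,F\rangle_{L^2(\R)}\le\norm u^2_{L^2(I)} .
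$$
By duality, $\int_I\norm{\B Z}_\U^2dt\le\sum\tau_kb_l\norm{\B Y^k_l}_\U^2$. Since $\norm x_\X=\norm{y^0}_\X$, this proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
We run the scheme backwards. Set $s_j=\tau_{N+1-j}$ and $\Omega_j(\lambda)=\prod_{l\le j}(1-s_l\lambda)$, so that $\Omega_j(\A)y^N=y^{N-j}$.

Let $\Sigma_j$ be the sum of the first $j$ of $N$ independent exponential random variables with means $s_1,\dots,s_N$, and let $p_j(t)=\mathbb P(\Sigma_{j-1}\le t<\Sigma_j)$. Then $p_j\ge0$, $\sum_jp_j\le1$ and $\int_0^\infty p_j\,dt=s_j$. Moreover $p_j'=p_{j-1}/s_{j-1}-p_j/s_j$, where the first term is absent for $j=1$. Hence the polynomial $P_t=\sum_{j=1}^Np_j(t)\Omega_{j-1}$ satisfies
$$
 \partial_tP_t=-\lambda P_t-\frac{p_N(t)}{s_N}\,\Omega_N,\qquad P_0=1 .
$$
The function $p_N/s_N$ is the density of $\Sigma_N$. Let $|\mu|\le\delta/\tau$, $t\in(0,T_0)$ and $u_j=\delta s_j/\tau\le\delta$. Duhamel's formula and Markov's inequality for $e^{-2\delta\Sigma_N/\tau}$ give
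$$
 |P_t(i\mu)-e^{-i\mu t}|\le|\Omega_N(i\mu)|\,\mathbb P(\Sigma_N\le T_0)\le e^{2\delta T_0/\tau}\prod_{j=1}^N\frac{(1+u_j^2)^{1/2}}{1+2u_j} .
$$
Since $\frac12\log v\ge(v-1)/(v+1)$ for $v\ge1$, we have for $u\ge0$
$$
 \log\frac{1+2u}{(1+u^2)^{1/2}}\ge\frac{4u+3u^2}{2+4u+5u^2}\ge\frac{2u}{1+4u} .
$$
The error is therefore at most $\exp\big(\frac{2\delta}\tau(T_0-\frac T{1+4\delta})\big)$, which is exponentially small.

So Lemma \ref{Lem-abs} applies on $(-T_0,0)$, with $x=y^N$ and $Z(-t)=\sum_jp_j(t)y^{N+1-j}$. By convexity,
$$
 \int_0^{T_0}\norm{\B Z(-t)}_\U^2dt\le\sum_js_j\norm{\B y^{N+1-j}}_\U^2=\sum_k\tau_k\norm{\B y^k}_\U^2 . \qedhere
$$
\end{proof}

\section{Open problems}\label{Sec-Open}

\subsection{The critical time}

Theorems \ref{Thm-Main} and \ref{Thm-Sharp} identify the threshold, but they do not cover the case $T=\T(\delta)T_0$.

\subsection{General schemes on arbitrary meshes}

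Theorem \ref{Thm-Mesh} is less complete than Theorem \ref{Thm-Main}. It concerns two families of schemes only, and for the Gauss methods it observes the stage values. For the implicit Euler scheme, the best factor valid for all meshes lies between $1+\delta/\pi$ and $1+4\delta$, and we have not determined it. We also do not know whether every scheme satisfying \eqref{hyp} is uniformly observable on arbitrary meshes.

\end{document}
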